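# An Internal Calculus for First-Order Separation Logic, Complete up to Peano Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Hilbert-style calculus for first-order separation logic with the separating conjunction, the magic wand and guarded inductive predicates, over finite heaps with at least two record fields. It has finitely many schemata and uses no labels, nominals or numbers. No such calculus can derive every valid formula. We prove that this one derives a formula exactly when Peano arithmetic proves that the formula is valid. As a consequence, it derives every valid entailment from a symbolic heap to a wand-free first-order formula, for the standard class of inductive definitions of bounded treewidth. Moreover, Hoare logic over this calculus derives exactly the triples that Peano arithmetic proves correct.

## 1 Introduction

**Axiomatising an assertion language.** A proof in separation logic [22] combines program rules with implications between assertions. The program rules are complete once all valid implications are granted [23]. The implications are the obstacle: with two record fields, the valid first-order assertions are not recursively enumerable [7]. The magic wand even gives the logic the expressive power of weak second-order logic [5]. A small fragment with a successor function already encodes all $\Pi^0_1$ sentences [18].

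**Motivations.** Completeness has so far been obtained in two ways. The first is to restrict the logic. Demri, Lozes and Mansutti [9, 10] ask for *internal* calculi, whose derivations contain only formulae of the logic. They give one for quantifier-free separation logic and one for a wand-free logic with quantification along paths. They also observe that their programme must stop short of logics combining the wand with quantifiers or lists. For inductive predicates, the cyclic systems of Tatsuta, Nakazawa and Kimura [24] and of Echenim and Peltier [11] are complete for classes of entailments without general negation or universal quantification. Both add auxiliary predicates for partial unfoldings.

The second way is to change the semantics. The calculi of [2, 3, 6, 15] are complete for abstract or possibly infinite heaps, and they name heaps by nominals, labels or annotations. A weakened semantics also characterises fold/unfold reasoning [12].

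Arithmetic has no complete axiomatisation either, yet Peano arithmetic (PA) accounts for nearly all ordinary reasoning about finite objects. We ask whether full separation logic has a calculus of the same standing, and whether that calculus can be internal.

**Contribution.** We answer both questions positively for heaps with $k\ge2$ fields. Our calculus $\mathcal C$ extends Boolean BI and predicate logic with laws for single cells, two laws for fresh locations, and one induction axiom. Theorem 1 states that

> $\mathcal C$ derives $\varphi$ if and only if PA proves that $\varphi$ is valid.

The equivalence persists when axioms are added on both sides. The incompleteness of $\mathcal C$ is therefore exactly that of PA (Corollary 13).

Section 3 contains the main argument. As in [9], we choose *core formulae*, derive the laws that govern them, and eliminate the separating connectives in their favour. Our core formulae simulate weak second-order quantifiers with the wand, an idea due to Brochenin, Demri and Lozes [5]. The difficulty is to justify this simulation inside the calculus. An internal derivation cannot name a heap, so it cannot directly compare two decompositions or two extensions of a heap. Basic properties such as cross-split are not even definable in Boolean BI [6]. We replace each such comparison by an induction that moves a bounded number of cells at a time.

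Section 4 adds inductive predicates and draws two consequences. For the definitions of Iosif, Rogalewicz and Šimáček [16], $\mathcal C$ derives all valid entailments from symbolic heaps to wand-free formulae, with arbitrary negation and quantification on the right (Theorem 14). Hoare logic over $\mathcal C$, with no oracle, derives exactly the triples that PA proves (Theorem 15).

## 2 Preliminaries

**First-order separation logic.** Fix $k\ge 2$. A *heap* is a finite partial function $h:\mathbb N\to\mathbb N^k$. We identify it with its graph, a set of $(k+1)$-tuples called *cells*. The first component of a tuple is its *address*. A *state* consists of a store $s$, mapping variables to $\mathbb N$, and a heap. Formulae are given by

$$\varphi::= x=y\mid x\hookrightarrow\bar y\mid \mathrm{emp}\mid P(\bar x)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid\varphi*\varphi\mid\varphi\mathbin{-\!*}\varphi .$$

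The state $(s,h)$ satisfies $x\hookrightarrow\bar y$ if $(s(x),s(\bar y))\in h$, and $\mathrm{emp}$ if $h=\emptyset$. It satisfies $\varphi*\psi$ if $h$ is the union of two heaps with disjoint domains that satisfy $\varphi$ and $\psi$ respectively. It satisfies $\varphi\mathbin{-\!*}\psi$ if $h\cup h'$ satisfies $\psi$ whenever $h'$ satisfies $\varphi$ and the domains of $h,h'$ are disjoint. Septraction is $\varphi\mathbin{-\!\circledast}\psi:=\neg(\varphi\mathbin{-\!*}\neg\psi)$.

A formula is *classical* if it uses only $=$, $\hookrightarrow$, Boolean connectives and quantifiers. We use three classical abbreviations:

- $\mathrm{alloc}(x):=\exists\bar y\;x\hookrightarrow\bar y$;
- $x\mapsto\bar y:=x\hookrightarrow\bar y\wedge\forall z(\mathrm{alloc}(z)\Rightarrow z=x)$;
- $\mathrm{fresh}(x)$, which says that $x$ occurs in no cell.

A *symbolic heap* is a formula $\Pi\wedge\Sigma$. Here $\Pi$ is a conjunction of equalities and disequalities, and $\Sigma$ is a possibly empty separating conjunction of $\mapsto$-atoms and predicate atoms. Predicates are defined by finitely many clauses $P(\bar x)\Leftarrow\exists\bar y(\Pi\wedge\Sigma)$ with free variables among $\bar x$. Clauses are *guarded*: if $\Sigma$ contains a predicate atom, it also contains a $\mapsto$-atom. We write $\mathrm{def}_P(\bar x)$ for the disjunction of the bodies of $P$. A predicate atom holds if it has a finite *derivation tree*, whose nodes carry clauses and values for their variables.

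**Heaps over models of arithmetic.** Let $\mathcal N$ be a model of PA. Replacing $\mathbb N$ by $\mathcal N$, and "finite" by "coded in $\mathcal N$", gives the semantics *over* $\mathcal N$. For each $\varphi$, satisfaction is defined by an arithmetic formula that does not depend on $\mathcal N$. Let $V(\varphi)$ be the sentence saying that all states satisfy $\varphi$. Thus $\varphi$ is valid iff $\mathbb N\models V(\varphi)$.

We use the usual facts about coding [19], in particular that bounded definable relations are coded. A *permutation* of $\mathcal N$ is always a coded permutation of an initial segment, extended by the identity. Every coded injection extends to one, and permutations preserve satisfaction.

**Hilbert-style proof systems.** Our calculus includes classical predicate logic with equality, instantiated to all formulae. We write $\Gamma\vdash\varphi$ if $\varphi$ is derivable with the members of $\Gamma$ as additional axioms. A set of formulae is *consistent* if no finite conjunction of its members is refutable.

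## 3 Hilbert-style proof system for the full logic

The calculus $\mathcal C$ consists of Systems 1–3. System 1 is standard [13], and several axioms of System 2 come from [9].

**System 1: Boolean BI.**

| | |
|---|---|
| (A1) | $\varphi*\psi\Leftrightarrow\psi*\varphi$ |
| (A2) | $(\varphi*\psi)*\chi\Leftrightarrow\varphi*(\psi*\chi)$ |
| (A3) | $\varphi*\mathrm{emp}\Leftrightarrow\varphi$ |
| (Adj) | from $\varphi*\psi\Rightarrow\chi$ infer $\varphi\Rightarrow(\psi\mathbin{-\!*}\chi)$, and conversely |

**System 2: single cells.**

| | |
|---|---|
| (A4) | $e*\top\Rightarrow e$, where $e$ is $x=y$, $x\ne y$ or $x\hookrightarrow\bar y$ |
| (A5) | $\neg(x\hookrightarrow\bar y)*\neg(x\hookrightarrow\bar y)\Rightarrow\neg(x\hookrightarrow\bar y)$ |
| (A6) | $\neg(\mathrm{alloc}(x)*\mathrm{alloc}(x))$ |
| (A7) | $x\hookrightarrow\bar y\wedge x\hookrightarrow\bar z\Rightarrow\bar y=\bar z$ |
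| (A8) | $\mathrm{emp}\Leftrightarrow\neg\exists x\,\mathrm{alloc}(x)$ |
| (A9) | $x\hookrightarrow\bar y\Rightarrow x\mapsto\bar y*\top$ |
| (A10) | $\neg\mathrm{alloc}(x)\Rightarrow(x\mapsto\bar y\mathbin{-\!\circledast}\top)$ |
| (A11) | $x\mapsto\bar y*\varphi\Rightarrow\neg(x\mapsto\bar y*\neg\varphi)$ |
| (A12) | $(x\mapsto\bar y\mathbin{-\!\circledast}\varphi)\Rightarrow(x\mapsto\bar y\mathbin{-\!*}\varphi)$ |

**System 3: freshness and induction.**

| | |
|---|---|
| (Fresh) | $\exists x\,\mathrm{fresh}(x)$ |
| (Sym) | $\mathrm{fresh}(x)\wedge\mathrm{fresh}(y)\wedge\bigwedge_z(z\ne x\wedge z\neq y)\wedge\varphi\Rightarrow\varphi[y/x]$ |
| (Min) | $\varphi\Rightarrow\top*(\varphi\wedge\neg(\neg\mathrm{emp}*\varphi))$ |
| (Unfold) | $P(\bar x)\Leftrightarrow\mathrm{def}_P(\bar x)$ |

In (Sym), $z$ ranges over the free variables of $\varphi$ other than $x$. This axiom is an equivariance principle in the style of nominal logic [21]. The axiom (Min) is a form of Löb's axiom: a heap satisfying $\varphi$ has a minimal subheap satisfying $\varphi$.

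**Example.** Ordinary induction on heaps is a derived rule. Assume $\vdash\mathrm{emp}\Rightarrow\varphi$ and $\vdash x\mapsto\bar y*\varphi\Rightarrow\varphi$, with $x,\bar y$ not free in $\varphi$. Then we derive:

1. $\neg\varphi\Rightarrow\exists x\exists\bar y\,(x\mapsto\bar y*\top)$, by the first premise, (A8) and (A9).
2. $\neg\varphi\wedge(x\mapsto\bar y*\top)\Rightarrow x\mapsto\bar y*\neg\varphi$, by the second premise.
3. $\neg\varphi\Rightarrow\neg\mathrm{emp}*\neg\varphi$, by 1 and 2.
4. $\neg\varphi\Rightarrow\top*\bot$, by 3 and (Min) for $\neg\varphi$. Hence $\vdash\varphi$.

**Theorem 1 (Adequacy).** *For all $\Gamma$ and $\varphi$,*

$$\Gamma\vdash\varphi\quad\text{iff}\quad \mathrm{PA}+\{V(\gamma):\gamma\in\Gamma\}\vdash V(\varphi).$$

*In particular, $\vdash\varphi$ iff $\varphi$ is valid over every model of PA.*

For the left-to-right direction, fix $\mathcal N\models\mathrm{PA}$. The axiom (Fresh) is valid over $\mathcal N$ because coded heaps are bounded. For (Sym), transpose the values of $x$ and $y$. For (Min), take a subheap of least cardinality that satisfies $\varphi$. The remaining axioms and rules are sound by the definition of satisfaction.

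The rest of this section proves the converse for empty $\Gamma$ and predicate-free $\varphi$. Section 4.1 removes both restrictions.

### 3.1 The canonical model

A *world* is a maximal consistent set of formulae that contains an instance of each of its existential members. By Henkin's construction, every consistent formula lies in a world. Fix one world, and consider from now on only worlds containing the same equalities. Variables modulo these equalities form a set $D$ of *locations*, and we use variables as names for locations.

Write $w\models\varphi$ for $\varphi\in w$. A class of worlds is *definable* if it is the class of worlds containing some formula. Write $w\in u\circ v$ if $\alpha*\beta\in w$ for all $\alpha\in u$ and $\beta\in v$. This relation is symmetric in $u$ and $v$.

**Lemma 2.**

*(a) $w\models\varphi*\psi$ iff $w\in u\circ v$ for some $u\models\varphi$ and $v\models\psi$.*

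*(b) $v\models\varphi\mathbin{-\!\circledast}\psi$ iff $w\in u\circ v$ for some $u\models\varphi$ and $w\models\psi$.*

*Proof.* The right-to-left directions follow from the definition and from $\vdash\varphi*(\varphi\mathbin{-\!*}\neg\psi)\Rightarrow\neg\psi$.

By (Adj) and (A1), $*$ is a left adjoint in each argument. So is $\mathbin{-\!\circledast}$, because the following formulae are interderivable:

$$(\varphi\mathbin{-\!\circledast}\psi)\Rightarrow\chi,\qquad \psi\Rightarrow\neg(\neg\chi*\varphi),\qquad\varphi\Rightarrow(\neg\chi\mathbin{-\!*}\neg\psi).$$

Hence, in each argument, both connectives are monotone and commute with $\bot$ and $\vee$. They commute with $\exists x$ when $x$ is not free in the other argument.

Let $\odot$ be either connective, and suppose a world contains $\varphi\odot\psi$. Enumerate all formulae and strengthen $\varphi$ and $\psi$ alternately, keeping $\varphi\odot\psi$ in that world. At each step, conjoin the next formula or its negation. If an existential formula is conjoined, conjoin an instance too. This is possible because $\odot$ commutes with $\exists$ and the given world contains instances.

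The two sequences generate two maximal consistent sets with instances. The given world contains $\alpha\odot\beta$ for every $\alpha$ in the first set and $\beta$ in the second. This gives (a). For (b), call the sets $u$ and $w$. If $\alpha\in u$, $\gamma\in v$ and $\alpha*\gamma\notin w$, then $v\models\alpha\mathbin{-\!\circledast}\neg(\alpha*\gamma)$. This contradicts $\vdash\gamma\Rightarrow(\alpha\mathbin{-\!*}(\alpha*\gamma))$. In both cases, (A4) shows that the new sets contain the right equalities. ∎

Put $h_w=\{(a,\bar b):w\models a\hookrightarrow\bar b\}$. By (A7) this is a partial function. It may be infinite, and we do not assume that it determines $w$. A classical formula belongs to $w$ iff it is true in $(D,h_w)$. By (A4)–(A6), $w\in u\circ v$ implies that $h_w$ is the union of $h_u$ and $h_v$, with disjoint domains.

Call $e$ *empty* if $h_e=\emptyset$, or equivalently $e\models\mathrm{emp}$. By (A3), if $w\in v\circ e$ with $e$ empty, then $w=v$. By Lemma 2, it follows that every $w$ lies in $w\circ e$ for some empty $e$.

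**Lemma 3.**

*(a) For $c\in h_w$, there is a unique world $w-c$ with $w\in u\circ(w-c)$ for some $u$ such that $h_u=\{c\}$. If the address of a tuple $c$ is unallocated in $v$, there is a unique world $v+c$ with $(v+c)-c=v$.*

*(b) Let $w\in u\circ v$. Then $w-c\in(u-c)\circ v$ for $c\in h_u$, and $w+c\in(u+c)\circ v$ whenever $w+c$ is defined.*

*(c) For each $w$, infinitely many locations do not occur in $h_w$.*

*(d) Every nonempty definable class has a* minimal *member: removing a positive finite number of cells from it never yields a member.*

*Proof.* We identify $c=(a,\bar b)$ with the formula $a\mapsto\bar b$.

(a) Existence follows from (A9), (A10) and Lemma 2, and uniqueness from (A11) and (A12). Moreover, $\alpha\in w-c$ iff $c*\alpha\in w$, and $\alpha\in v+c$ iff $c\mathbin{-\!*}\alpha\in v$.

(b) Let $\beta\in v$. If $\alpha\in u-c$, then $(c*\alpha)*\beta\in w$, so $\alpha*\beta\in w-c$ by (A2). If $\alpha\in u+c$, then $c*((c\mathbin{-\!*}\alpha)*\beta)\in w+c$, so $\alpha*\beta\in w+c$.

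(c) Given a finite set of locations, add a cell at each of its unallocated members and apply (Fresh).

(d) If $\varphi$ defines the class, (Min) gives a world $w\models\varphi\wedge\neg(\neg\mathrm{emp}*\varphi)$. Let $w'$ result from removing cells from $w$. Start from $w'\in w'\circ e$ and put the cells back using (b). This gives $w\in w'\circ e'$ with $e'$ nonempty, so $w'\not\models\varphi$. ∎

Part (b) lets us perform a finite modification simultaneously on a world and on one of its two components. We use it below without further mention.

### 3.2 Core formulae

*Relational formulae* are built from atoms $x=y$ and $Z(\bar x)$ by Boolean connectives, $\exists x$ and $\exists X$. A *relation symbol* $Z$ has arity $k+1$. It is either a relation variable $X,Y,\dots$ or the constant $H$, which will denote the current heap.

A *term* is a finite, possibly empty, union of relation symbols and singletons $\{\bar y\}$. The capture-free substitution $\chi[T/Z]$ replaces each free atom $Z(\bar x)$ by the disjunction describing the term $T$. We use three abbreviations: $T\equiv T'$ says that two terms have the same tuples, $T\#T'$ that they share no address, and $\mathrm{heap}(T)$ that $T$ is functional.

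Fix a finite set $\mathcal X$ of relation variables and pairwise distinct locations $m_X$, for $X\in\mathcal X$, called *markers*. Let $L$ be the set of other locations. An *$X$-block* with *content* $(a,\bar b)\in L^{k+1}$ is a set of three cells

$$(p,\,m_X,q,\dots,q),\qquad(q,\,a,r,\dots,r),\qquad(r,\,\bar b),$$

where $p,q,r\in L$ are distinct. A world is *well formed* if the blocks of this kind in its heap are pairwise disjoint and no marker occurs outside them. Each remaining cell is then an *$H$-block*, whose content is the cell itself. A $Z$-block has *sort* $Z$, and $Z^w$ is the set of contents of the $Z$-blocks of $w$. Different blocks may have the same content.

For a set $S$ of sorts, let $\mathrm{ok}_S$ be a classical formula saying that the world is well formed and all its blocks have sorts in $S$. We write $\mathrm{ok}_{\ne Z}$ when $S$ omits only $Z$, and $\mathrm{ok}$ when it omits nothing. A world is *plain* if it satisfies $\mathrm{ok}_H$, that is, if no marker occurs in its heap.

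An $X$-block is determined by its first cell, the only one containing a marker. So if $w\in u\circ v$ with $u,v$ well formed, then $w$ is well formed and its blocks are those of $u$ and $v$. Likewise, removing a block, or adding one at unallocated addresses, preserves well-formedness and the other blocks. We write $w+B$ and $w-B$, adding cells in the displayed order and removing them in reverse. By Lemma 3(c), an $X$-block with any content can be added at addresses that do not occur in $h_w$ and avoid a given finite set.

The *core formulae* are the translations $[\![\chi]\!]$ of relational formulae with relation variables in $\mathcal X$. The translation preserves equalities and Boolean connectives. It sends $Z(\bar x)$ to a classical formula expressing $\bar x\in Z^w$. For quantifiers,

$$[\![\exists x\,\chi]\!]=\exists x\Big(\bigwedge_X x\ne m_X\wedge[\![\chi]\!]\Big),\qquad
[\![\exists X\,\chi]\!]=\mathrm{ok}_X*\big(\mathrm{ok}_{\ne X}\wedge(\mathrm{ok}_X\mathbin{-\!\circledast}[\![\chi]\!])\big).$$

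We write $w\Vdash\chi$ for $w\models[\![\chi]\!]$. This notation presupposes that $w$ is well formed and that the free location variables of $\chi$ name elements of $L$.

Write $w\to_Xw'$ if $w\in u\circ v$ and $w'\in u'\circ v$ for some $u,u'\models\mathrm{ok}_X$ and $v\models\mathrm{ok}_{\ne X}$. Then $w'$ is well formed, and $Z^{w'}=Z^w$ for $Z\neq X$. By Lemma 2, $w\Vdash\exists X\chi$ iff $w'\Vdash\chi$ for some $w'$ with $w\to_Xw'$.

**Lemma 4.** *Let $Z$ be a sort.*

*(a) Every well-formed world lies in $u\circ v$ for some $u\models\mathrm{ok}_Z$ and $v\models\mathrm{ok}_{\ne Z}$.*

*(b) Let $K$ be a definable class of well-formed worlds. Suppose that every member of $K$ can be turned into a member of $K$ by removing one $Z$-block and adding at most one block of another sort. Then $K$ is empty.*

*Proof.* (a) Take a minimal world $w$ satisfying $\mathrm{ok}\wedge\neg(\mathrm{ok}_Z*\mathrm{ok}_{\ne Z})$. It is not empty, so it has a block $B$. Decompose $w-B$ and add $B$ to the appropriate component. This decomposes $w$, a contradiction.

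(b) Let $\kappa$ define $K$. If $K$ is nonempty, then by (a) so is the class defined by $\mathrm{ok}_Z\wedge(\mathrm{ok}_{\ne Z}\mathbin{-\!\circledast}\kappa)$. Take a minimal member $u$, with $w\in u\circ v$, $v\models\mathrm{ok}_{\ne Z}$ and $w\in K$. The $Z$-block $B$ that the hypothesis removes from $w$ lies in $u$. Add the new block, if any, to $v$. This shows that $u-B$ is in the same class as $u$, a contradiction. ∎

The next lemma says that core formulae react to a new block as the corresponding relation reacts to a new tuple. Syntactic update laws for single cells appear in [4].

**Lemma 5 (Update).** *Let $B$ be a $Z$-block with content $t$ that can be added to $w$. Then $w+B\Vdash\chi$ iff $w\Vdash\chi[Z\cup\{t\}/Z]$.*

*Proof.* We use induction on the nesting depth of relation quantifiers, and then on the size of $\chi$, for all $w$ and $B$ at once. Only the case $\exists X\chi$ needs an argument.

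If $Z=X$, the substitution does nothing. Moreover, $w$ and $w+B$ have the same $\to_X$-successors, since $B$ can be added to or removed from the discarded component.

Let $Z\ne X$ and put $\chi'=\chi[Z\cup\{t\}/Z]$. Suppose $w+B\to_Xw'$ and $w'\Vdash\chi$. Then $B$ lies in the shared component, so $w\to_Xw'-B$. By the induction hypothesis, $w'-B\Vdash\chi'$.

Conversely, suppose $w\in u\circ v$ and $w'\in u'\circ v$ witness $w\Vdash\exists X\chi'$. The addresses of $B$ are unallocated in $v$, but they may be used by up to three $X$-blocks of $u'$. In both $u'$ and $w'$, replace each such block $B'$ by a block $B''$ with the same content $t'$ at new addresses. Two applications of the induction hypothesis to $\chi'$ give

$$w'\Vdash\chi'\iff w'-B'\Vdash\chi'[X\cup\{t'\}/X]\iff w'-B'+B''\Vdash\chi'.$$

We may therefore assume that $B$ can be added to $w'$. Adding it to $v$ gives $w+B\to_Xw'+B$, and $w'+B\Vdash\chi$ by the induction hypothesis. ∎

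When $H$ is the only free relation symbol of $\alpha$, we write $\alpha(T)$ for $\alpha[T/H]$.

**Lemma 6.**

*(a) Let $w\in u\circ v$ with $u,v$ well formed. If no block of $u$ has a sort that is free in $\chi$, then $w\Vdash\chi$ iff $v\Vdash\chi$.*

*(b) If $T$ and $T'$ denote the same relation in $w$, then $w\Vdash\chi[T/Z]$ iff $w\Vdash\chi[T'/Z]$.*

*(c) Let $U$ be a union of relation symbols. The truth of $\alpha(U)$ is unchanged when a block is replaced by one with the same content, provided both sorts occur in $U$. It is also unchanged by removing a block whose content remains in $U$.*

*Proof.* (a) Let $S$ be the set of sorts not free in $\chi$. Suppose that $u$ is a minimal world satisfying

$$\mathrm{ok}_S\wedge\big((\mathrm{ok}\wedge[\![\chi]\!])\mathbin{-\!\circledast}\neg[\![\chi]\!]\big).$$

It cannot be empty. By Lemma 5, removing one of its blocks from both $u$ and the composite world preserves this formula, a contradiction. The same argument applies to $\neg\chi$.

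(b) Use induction on $\chi$. The substitution captures no variable, and $\to_X$ changes the denotation of $X$ only.

(c) This follows from Lemma 5 and (b). ∎

### 3.3 The laws of the core formulae

Let $\mathsf W$ be the theory, in two-sorted predicate logic with equality on locations only, with the following axioms. Free variables are read universally.

- (W1) $\exists X\;X\equiv\emptyset$.
- (W2) $\exists X\;X\equiv Y\cup\{\bar y\}$.
- (W3) $\chi[\emptyset/X]\wedge\forall X\forall\bar y\,(\chi\Rightarrow\chi[X\cup\{\bar y\}/X])\Rightarrow\chi$, for $\bar y$ not occurring in $\chi$.
- (W4) There is a location that occurs in no tuple of $Y$.

**Lemma 7.** *If $\chi$ has a derivation in $\mathsf W$ whose relation variables lie in $\mathcal X$, then $w\Vdash\chi$ for every well-formed $w$ and all values in $L$ of its free location variables.*

*Proof.* We first show that relations can be copied: $w\Vdash\exists X\;X\equiv Y$ for every relation symbol $Y\ne X$.

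By Lemma 4(a), we can discard the $X$-blocks of any well-formed world and replace them by an empty world. This proves (W1), and the claim when $Y^w=\emptyset$. A minimal counterexample to the claim thus has the form $w_0+B$, with $B$ a $Y$-block with content $t$. The claim holds at $w_0$. Adding an $X$-block with content $t$ to its witness gives $w_0\Vdash\exists X\;X\equiv Y\cup\{t\}$. By Lemma 5 the claim holds at $w_0+B$, a contradiction. Adding one block to a copy also proves (W2).

Next we check the usual Hilbert system for predicate logic. Its propositional part, and its axioms and rules for locations, hold because location quantifiers simply range over $L$. Generalisation over $X$ holds because $\to_X$ preserves well-formedness. If $X$ is not free in $\chi$, then $\to_X$ preserves $\chi$ by Lemma 6(a). This validates $\forall X(\chi\Rightarrow\chi')\Rightarrow(\chi\Rightarrow\forall X\chi')$.

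For instantiation, let $w\Vdash\forall X\chi$. Lemma 4(a) gives $w\to_Xw$, so $w\Vdash\chi$. For $Y\ne X$, choose $w\to_Xw'$ with $X^{w'}=Y^{w'}$. Then $w'\Vdash\chi$, and so $w'\Vdash\chi[Y/X]$ by Lemma 6(b). As $X$ is not free in this formula, it holds at $w$.

For (W3), let $\theta$ be its antecedent, in which $X$ is not free. Take a minimal well-formed $w\Vdash\theta\wedge\neg\chi$. If $X^w=\emptyset$, Lemma 6(b) contradicts $\theta$. Otherwise let $B$ be an $X$-block of $w$, with content $t$. By Lemma 5,

$$w-B\Vdash\theta\wedge\neg\chi[X\cup\{t\}/X].$$

Instantiating $\theta$ gives $w-B\Vdash\neg\chi$, against minimality. Finally, (W4) follows from Lemma 3(c). ∎

The next lemma is a variant of the classical construction of arithmetic from finite sets.

**Lemma 8.** *Let $\chi$ be a relational sentence without $H$. If $\chi$ holds in every model of PA, with relation variables ranging over coded relations, then $\mathsf W\vdash\chi$.*

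*Proof.* Let $(L,\mathcal R)$ be any model of $\mathsf W$, with $\mathcal R$ viewed as a set of relations. Call a relation of arity at most $k+1$ *small* if it belongs to $\mathcal R$ after padding by repetition of its last component. Definability is understood with parameters.

Three applications of (W3) show that $\mathcal R$ is closed under binary unions, under definable subsets, and under unions of definable families of members indexed by a member. Hence the locations occurring in a member form a small set, and the $(k+1)$-th power of a small set is small. So a definable relation of arity at most $k+1$ is small iff its entries lie in a small set. In particular, small bijections can be composed, inverted and restricted to small sets.

Let $\mathcal N$ consist of the classes $|A|$ of small sets modulo small bijections. Put $0=|\emptyset|$ and $|A|+1=|A\cup\{a\}|$ for $a\notin A$; such an $a$ exists by (W4). Successor is well defined and misses $0$. It is injective, as one sees by composing a bijection with a transposition. By (W3), induction holds for every subset of $\mathcal N$ definable in $(L,\mathcal R)$.

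Define $|A|+|B|$ by disjoint union. Define $|A|\cdot|B|$ as the class of a small set in small bijection with $A\times B$; such a bijection is a ternary relation, and $k+1\ge3$. The required sets exist by induction on $|B|$, and the recursion equations follow. Thus $\mathcal N\models\mathrm{PA}$. Since induction holds for all definable subsets, every bounded relation on $\mathcal N$ that is definable in $(L,\mathcal R)$ is coded in $\mathcal N$.

A *chart* is a small linear order on a small set $A$. It defines a map $\iota(a)=|\{b:b<a\}|$. By induction on $|A|$, removing the greatest element, $\iota$ is a bijection from $A$ onto $\{n:n<|A|\}$. Again by induction, a chart can be extended at the top to cover any given small set, or to have any given number in its range.

The map $\iota$ sends members of $\mathcal R$ with entries in $A$ to coded relations. Its inverse sends coded relations with entries below $|A|$ to members of $\mathcal R$. Charts therefore form a back-and-forth system between $(L,\mathcal R)$ and $\mathcal N$ with its coded relations. So $\chi$ holds in $(L,\mathcal R)$, and Gödel's completeness theorem applies. ∎

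### 3.4 Eliminating the separating conjunction

Let $\alpha,\beta$ be relational formulae whose only free relation symbol is $H$, and let $X,Y,X',Y'$ be new relation variables. Define

$$\begin{aligned}
\alpha\otimes\beta&:=\exists X'\exists Y'\,\big(H\equiv X'\cup Y'\wedge X'\#Y'\wedge\alpha(X')\wedge\beta(Y')\big),\\
\alpha\oslash\beta&:=\exists X\,\big(\mathrm{heap}(X)\wedge X\#H\wedge\alpha(X)\wedge\beta(H\cup X)\big).
\end{aligned}$$

The next two proofs use finitely many theorems of $\mathsf W$, which depend only on $\alpha$ and $\beta$. We take $\mathcal X$ large enough for Lemma 7 to apply to them.

**Lemma 9.** *On plain worlds, $[\![\alpha]\!]*[\![\beta]\!]$ and $[\![\alpha\otimes\beta]\!]$ are equivalent.*

*Proof.* We generalise the claim to worlds in which some cells have already been turned into blocks. Put

$$\begin{aligned}
\kappa&:=\big(\mathrm{ok}_{H,X}\wedge[\![\alpha(H\cup X)]\!]\big)*\big(\mathrm{ok}_{H,Y}\wedge[\![\beta(H\cup Y)]\!]\big),\\
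\Theta(H,X,Y)&:=\exists X'\exists Y'\,\big(H\equiv X'\cup Y'\wedge X'\#Y'\wedge\alpha(X\cup X')\wedge\beta(Y\cup Y')\big).
\end{aligned}$$

We show that $\kappa$ and $[\![\Theta]\!]$ agree on every world $w\models\mathrm{ok}_{H,X,Y}$. For plain $w$, this gives the lemma by Lemma 6(b).

Suppose first that $w$ has no $H$-block. By Lemma 4(a), it decomposes into a world of $X$-blocks and a world of $Y$-blocks, and any decomposition witnessing $\kappa$ has this form. By Lemma 6(a), $w\models\kappa$ iff $w\Vdash\alpha(H\cup X)\wedge\beta(H\cup Y)$. Under the hypothesis $H\equiv\emptyset$, the theory $\mathsf W$ proves this conjunction equivalent to $\Theta$.

Now let $c$ be an $H$-block of $w$. Let $w_X$ result from replacing $c$ by an $X$-block with content $c$, at addresses that do not occur in $h_w$. Define $w_Y$ likewise. Then

$$w\models\kappa\iff w_X\models\kappa\ \text{ or }\ w_Y\models\kappa .$$

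Indeed, given a decomposition of $w$ witnessing $\kappa$, perform the replacement in the component containing $c$ and apply Lemma 6(c). Conversely, a witnessing decomposition of $w_X$ has the new block on the left, and one of $w_Y$ has it on the right. In either case the replacement can be undone there.

The formula $[\![\Theta]\!]$ satisfies the same equivalence. To see this, apply Lemma 5 at $w-c$, together with the following theorem of $\mathsf W$:

$$H\#\{c\}\Rightarrow\big(\Theta(H\cup\{c\},X,Y)\Leftrightarrow\Theta(H,X\cup\{c\},Y)\vee\Theta(H,X,Y\cup\{c\})\big).$$

This theorem is proved by removing $c$ from, or inserting it into, one of $X'$ and $Y'$.

So if $\kappa$ and $[\![\Theta]\!]$ disagree at $w$, then $w$ has an $H$-block and they disagree at $w_X$ or $w_Y$. By Lemma 4(b), they disagree nowhere. ∎

### 3.5 Eliminating the magic wand

**Lemma 10.** *On plain worlds, $\sigma:=(\mathrm{ok}_H\wedge[\![\alpha]\!])\mathbin{-\!\circledast}[\![\beta]\!]$ and $[\![\alpha\oslash\beta]\!]$ are equivalent.*

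*Proof.* Let $v$ be plain and suppose $v\models\sigma$. Then $w\in u\circ v$ for some plain $u\Vdash\alpha$ and $w\Vdash\beta$. Put $\gamma=\neg(\alpha\oslash\beta)$. If $v\Vdash\gamma$, then $w\Vdash\alpha\otimes\gamma$ by Lemma 9. But $w\Vdash\mathrm{heap}(H)$, and $\mathsf W$ proves $\mathrm{heap}(H)\wedge(\alpha\otimes\gamma)\Rightarrow\neg\beta$. Hence $v\Vdash\alpha\oslash\beta$.

Conversely, suppose $v\Vdash\alpha\oslash\beta$ and $v\not\models\sigma$. We must turn a coded extension into a real one, although its own blocks may occupy the addresses it needs.

Put $U=H\cup X\cup Y$. Let $K$ be the class of worlds $u\models\mathrm{ok}_{H,X,Y}$ with $u\Vdash\alpha(U)$ for which there are a plain $v'\not\models\sigma$ and a world $w\in u\circ v'$ such that $w\Vdash\beta(U)$ and

> (†) $X^w\cup Y^w$ is functional, and none of its addresses is the address of a cell in an $H$-block or a $Y$-block of $w$.

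Condition (†) is classical, so $K$ is definable using $\mathbin{-\!\circledast}$.

The class $K$ is nonempty. Since $v$ is plain, a witness for $\alpha\oslash\beta$ is a world $w\in u\circ v$ with $u\models\mathrm{ok}_X$. It satisfies (†) and $\beta(U)$. By Lemma 6(a), $u\Vdash\alpha(X)$, and hence $u\Vdash\alpha(U)$.

*Moving the blocks.* Suppose $u\in K$ has an $X$-block. In both $u$ and $w$, replace it by a $Y$-block with the same content, at addresses that do not occur in $h_w$. This preserves (†), and by Lemma 6(c) it preserves membership in $K$. By Lemma 4(b), the subclass $K'$ of members without $X$-blocks is nonempty.

*Allocating the cells.* Suppose $u\in K'$ has a $Y$-block with content $t$. If another $Y$-block has content $t$, remove the first one. Otherwise replace it by the cell $t$, whose address is unallocated in $w$ by (†). In the second case, functionality ensures that this address is no longer an address of $Y^w$. So both operations preserve (†), and by Lemma 6(c) they preserve membership in $K'$.

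By Lemma 4(b) again, some $u\in K'$ is plain. Then $u\Vdash\alpha$ and $w\Vdash\beta$, which contradicts $v'\not\models\sigma$. ∎

Since $\varphi\mathbin{-\!*}\psi$ is provably equivalent to $\neg(\varphi\mathbin{-\!\circledast}\neg\psi)$, we may treat septraction as primitive. For predicate-free $\varphi$, define $\varphi^\circ$ by

$$(x\hookrightarrow\bar y)^\circ=H(x,\bar y),\quad \mathrm{emp}^\circ=(H\equiv\emptyset),\quad(\varphi*\psi)^\circ=\varphi^\circ\otimes\psi^\circ,\quad(\varphi\mathbin{-\!\circledast}\psi)^\circ=\varphi^\circ\oslash\psi^\circ,$$

leaving the other constructs unchanged. Over any model of PA, a heap satisfies $\varphi$ iff $\varphi^\circ$ holds when $H$ denotes that heap.

**Theorem 11.** *A predicate-free formula that is valid over every model of PA is derivable.*

*Proof.* Fix such a formula $\varphi_0$. Lemma 8, applied to the universal closure, gives $\mathsf W\vdash\mathrm{heap}(H)\Rightarrow\varphi_0^\circ$. Choose $\mathcal X$ large enough for this derivation and for Lemmas 9 and 10 at all subformulae of $\varphi_0$.

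Call a choice of markers *admissible* for $w$ and $\varphi$ if no marker occurs in $h_w$ or is the value of a free variable of $\varphi$. Admissible choices exist by Lemma 3(c). Whether $w\Vdash\varphi^\circ$ holds does not depend on the admissible choice: by (Sym) we can change the markers one at a time, passing through a third choice disjoint from the two given ones.

We claim that $w\models\varphi$ iff $w\Vdash\varphi^\circ$, for all instances $\varphi$ of subformulae of $\varphi_0$ and all admissible markers. The proof is by induction on $\varphi$.

- Atoms and Boolean connectives are immediate.
- For $\exists x$, the right-to-left direction is immediate. For the other, choose markers that also avoid the witness.
- For $*$, apply Lemma 9. Components of a plain world are plain.
- For $\mathbin{-\!\circledast}$, apply Lemma 10. From left to right, first choose markers admissible for the extended world. From right to left, the lemma supplies a plain extension.

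If $\varphi_0$ were not derivable, we could build the canonical model around a world $w\models\neg\varphi_0$. With admissible markers, $w\Vdash\mathrm{heap}(H)$, so $w\Vdash\varphi_0^\circ$ by Lemma 7. The claim gives $w\models\varphi_0$, a contradiction. ∎

## 4 Inductive predicates and programs

### 4.1 Eliminating inductive predicates

Call an arithmetic formula $A(h,\bar x)$ *invariant* if, in every model of PA, permuting the locations of a heap $h$ and a tuple $\bar x$ preserves its truth.

**Lemma 12.** *For every invariant $A(h,\bar x)$ there is a predicate-free formula $\widehat A(\bar x)$ that defines the same property of states over every model of PA.*

*Proof.* The construction in Lemma 8 is uniform. So there is a relational formula $\chi(H,\bar x)$ saying that some chart covers $H$ and $\bar x$ and maps them to a coded relation and numbers satisfying $A$. Let $\widehat A$ say that $[\![\chi]\!]$ holds for some pairwise distinct fresh markers different from $\bar x$.

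Fix $\mathcal N\models\mathrm{PA}$, and let $L$ be $\mathcal N$ without the markers. The blocks of a coded heap describe coded relations on $L$. Conversely, every such relation can be laid out as blocks at unused addresses. By induction on relational formulae, $[\![\chi]\!]$ therefore evaluates $\chi$ in $L$ with its coded relations.

In this structure, counting identifies the classes $|B|$ of small sets with the elements of $\mathcal N$. Charts exist and are coded injections, so they extend to permutations. By invariance, $\chi(h,\bar x)$ is equivalent to $A(h,\bar x)$. ∎

*End of the proof of Theorem 1.* Satisfaction of a predicate $P$ is invariant, so Lemma 12 gives a formula $\widehat P$. Let $\widehat\varphi$ result from replacing every $P$ in $\varphi$ by $\widehat P$. Then $\varphi$ and $\widehat\varphi$ are equivalent over every model of PA. By Theorem 11, $\vdash\widehat P\Leftrightarrow\widehat{\mathrm{def}_P}$.

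Let $E$ be the conjunction of the sentences $\forall\bar x\,(P\Leftrightarrow\widehat P)$. If $E$ is not derivable, (Min) gives a world satisfying $\neg E\wedge\neg(\neg\mathrm{emp}*\neg E)$. In this world, $P(\bar z)*\rho$ and $\widehat P(\bar z)*\rho$ are equivalent whenever $\vdash\rho\Rightarrow\neg\mathrm{emp}$. Since clauses are guarded, we can exchange the predicate atoms of $\mathrm{def}_P$ one at a time, using (A1) and (A2). So $\mathrm{def}_P$ and $\widehat{\mathrm{def}_P}$ agree there, and (Unfold) gives $E$, a contradiction.

Hence $\vdash\varphi\Leftrightarrow\widehat\varphi$ for all $\varphi$, and Theorem 11 extends to all formulae.

Finally, let $\Box\gamma:=\top*(\mathrm{emp}\wedge(\top\mathbin{-\!*}\forall\bar x\,\gamma))$, where $\bar x$ lists the free variables of $\gamma$. We have $\gamma\vdash\Box\gamma$ by generalisation, (Adj) and (A3). Over any model of PA, $\Box\gamma$ holds at a state iff $V(\gamma)$ is true. If PA proves $V(\varphi)$ from $V(\gamma_1),\dots,V(\gamma_n)$, then $\bigwedge_i\Box\gamma_i\Rightarrow\varphi$ is valid over every model of PA. It is therefore derivable, and $\gamma_1,\dots,\gamma_n\vdash\varphi$. ∎

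**Corollary 13.** *The map $\Gamma\mapsto\mathrm{PA}+\{V(\gamma):\gamma\in\Gamma\}$ is an order isomorphism between the deductively closed axiomatic extensions of $\mathcal C$ and the deductively closed extensions of PA. The set of valid formulae corresponds to true arithmetic.*

*Proof.* The map is an order embedding by Theorem 1. Every arithmetic sentence $A$ is invariant, and Lemma 12 gives $\mathrm{PA}\vdash A\Leftrightarrow V(\widehat A)$. This proves surjectivity and the last assertion. ∎

For example, $\widehat{\mathrm{Con}(\mathrm{PA})}$ is valid and not derivable.

### 4.2 Completeness on structures of bounded treewidth

We recall the conditions of [16], in the form used in [11]. The clauses are *progressing and connected* if each contains exactly one $\mapsto$-atom $x_1\mapsto\bar z$, where $x_1$ is the first parameter, and the first argument of every predicate atom in the body occurs in $\bar z$.

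An *unfolding tree* is a finite tree labelled by clauses, with one matching child for each predicate atom. An *occurrence* is a pair of a node and a variable of its clause. Link two occurrences if a clause equates them, or if one is passed as the argument for the other. Call the connected components *classes*. The clauses are *established* if, in every unfolding tree, the class of each existential variable contains the address of a $\mapsto$-atom.

**Theorem 14.** *Let the clauses be progressing, connected and established. Let $\varphi$ be a symbolic heap and $\psi$ any formula without $\mathbin{-\!*}$. Then $\varphi\Rightarrow\psi$ is valid iff it is derivable.*

*Proof.* By Theorem 1, it suffices to turn a state satisfying $\theta:=\varphi\wedge\neg\psi$ over a model $\mathcal N$ of PA into one over $\mathbb N$. Steps 1 and 2 adapt [16]. Step 3 follows the method used for finite trees in [14].

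*Step 1: translation into monadic second-order logic (MSO).* Let $h$ be the heap and let $d$ be the number of quantifiers in $\theta$. Let $\bar a$ list the values of the free variables, followed by $d$ further distinct locations that occur neither in $h$ nor among these values. Let $S$ be the structure with relation $h$ and constants $\bar a$, whose universe consists of the locations in $h$ or $\bar a$. Its set variables range over coded sets.

By invariance under transpositions, the quantifiers of $\theta$ can be restricted to this universe. The connective $*$ becomes a quantifier over sets of addresses.

Consider a predicate atom on a subheap $g$. A derivation tree has one node for each cell of $g$, and the clause at a cell determines which fields lead to its children. So its unfolding tree is described by a labelling of the cells with clauses. MSO can check that a labelling describes an unfolding tree rooted at the first argument and containing every cell of $g$ exactly once.

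*Anchor* the occurrences in each $\mapsto$-atom at the components of its cell, and the root parameters at the given arguments. The tree extends to a derivation tree iff:

- no class is anchored at two different locations; and
- no disequality joins a class to itself, or joins two classes anchored at the same location.

Indeed, unanchored classes can be given distinct unused values. Classes are MSO-definable by closure under links, using one set for each variable.

We obtain an MSO sentence $\theta'$, independent of $\mathcal N$, that holds in $S$ iff the state satisfies $\theta$. We add to $\theta'$ the first-order conditions saying that the relation is functional and that the universe and the last $d$ constants are as described. Any standard finite model of $\theta'$ then yields a state satisfying $\theta$.

*Step 2: a tree decomposition.* In a standard unfolding tree, a class without a root parameter contains an existential variable, and hence an address. This remains true of trees coded in $\mathcal N$. To see this, record for a tree:

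- its root predicate and the partition of the root parameters into classes;
- which of these classes contain an address;
- whether some other class lacks an address.

There are finitely many such records. The record of a tree is determined by its root clause and the records of its immediate subtrees. By induction in $\mathcal N$, every coded tree has the record of a standard tree.

Join the derivation trees for the predicate atoms of $\varphi$ under a new root carrying the $\mapsto$-atoms of $\varphi$. The *bag* of a node consists of $\bar a$ and the values of the variables at that node. Let $\ell$ be a location outside $\bar a$. A class with value $\ell$ contains no root parameter, so it contains the address of the unique cell at $\ell$. There is thus only one such class, and it occupies a connected set of nodes. The bags form a coded tree decomposition of $S$, with standard bounds on bag size and branching.

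*Step 3: composition.* Let $q$ be the quantifier rank of $\theta'$. For a node $n$, let $S_n$ consist of the bags and cells at or below $n$, with the bag of $n$ as constants. It is obtained from the structures of its children and a structure on its bag by gluing along constants and forgetting constants.

These operations preserve equivalence for MSO sentences of rank $q$ (see [20]). The usual Ehrenfeucht–Fraïssé proof plays separately on the pieces. It needs only that the available sets in a glued structure are exactly the unions of available sets in its pieces. It therefore also applies when coded structures are compared with standard finite ones.

There are finitely many rank-$q$ types with a bounded number of constants, and each is defined by a sentence. So "$S_n$ has the type of a standard finite structure" is an arithmetical property of $n$. It passes from the children of a node to the node, by gluing standard representatives. By induction in $\mathcal N$, it holds at the root. Hence $\theta'$ has a standard finite model. ∎

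### 4.3 Hoare logic without an oracle

Consider programs built from assignment, field lookup, field update, nondeterministic allocation and deallocation, using sequencing, conditionals and while loops with equality tests. Take the backward axioms for atomic commands [17], whose preconditions express the weakest preconditions. Add Hoare's rules for the three control structures, and the rule of consequence *restricted to implications derivable in $\mathcal C$*.

A triple is *valid* if no run from a state satisfying its precondition faults, and every terminating such run ends in a state satisfying its postcondition. Using coded runs, this is an arithmetic sentence. The following is a pointer analogue of the connection between Hoare logic and PA studied by Bergstra and Tucker [1].

**Theorem 15.** *A triple is derivable iff PA proves that it is valid.*

*Proof.* The rules are sound over every model of PA, the loop rule by induction on the length of a run.

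For the converse we follow Cook [8]. The weakest precondition of a program $C$ and a postcondition $\psi$ is an invariant arithmetic property. By Lemma 12, one formula $\mathrm{wp}(C,\psi)$ defines it over all models of PA.

Over each such model, this formula agrees with the precondition of the backward axiom when $C$ is atomic. Concatenating coded runs validates

$$\mathrm{wp}(C_1;C_2,\psi)\Rightarrow\mathrm{wp}(C_1,\mathrm{wp}(C_2,\psi))$$

and the corresponding implications for the two branches of a conditional. For $I=\mathrm{wp}(\textbf{while }b\textbf{ do }C,\psi)$, it validates $I\wedge b\Rightarrow\mathrm{wp}(C,I)$ and $I\wedge\neg b\Rightarrow\psi$.

By Theorem 1, all these implications are derivable in $\mathcal C$. Induction on $C$ then derives $\{\mathrm{wp}(C,\psi)\}\,C\,\{\psi\}$. If PA proves $\{\varphi\}\,C\,\{\psi\}$ valid, Theorem 1 gives $\vdash\varphi\Rightarrow\mathrm{wp}(C,\psi)$, and the rule of consequence finishes the derivation. ∎

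## 5 Conclusion

First-order separation logic with the magic wand has an internal calculus that matches Peano arithmetic, both for assertions and for programs. To show that $\mathcal C$ is complete for a fragment, it is now enough to show that its valid formulae remain valid over models of PA, as we did for bounded treewidth.

Our proof needs two record fields, because blocks use one field for data and another for links. The one-field logic of [9] embeds in ours: read $x\hookrightarrow y$ as $x\hookrightarrow(y,\dots,y)$, and restrict the heap and the antecedents of wands to cells of this form. Theorem 1 applies to the translated formulae, but their derivations use other cells as well. We have not proved that the one-field version of $\mathcal C$ matches PA, and we leave this open. We also make no claim about the size of derivations or about proof search.
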